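\documentclass[a4paper,oneside,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\dlra}{\overset{*}{\leftrightarrow}}
\newcommand{\ndlra}{\overset{*}{\nleftrightarrow}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Coex}{\mathrm{Coex}}
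\newcommand{\free}{\mathrm{free}}
\newcommand{\sd}{\mathrm{sd}}

\title{A short proof of the classification of Gibbs measures\\ for planar FK-percolation and Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glazman and Manolescu showed that the free and monochromatic measures generate all Gibbs measures of the Potts model on $\bbZ^2$, by settling the last open case, that of a first-order transition point. They deduced this from the analogous theorem for FK-percolation with $q\ge1$. We give a short proof of the FK theorem and of the deduction.

The new step is the proof of translation invariance. We cut the boundary of a strip into a bounded number of deterministic intervals and declare each of them wired or free. The resulting measure bounds a given extremal Gibbs measure from above and, up to a constant factor, bounds its translate from below. This removes the need for a duplicate system and for any study of percolation in half-planes.
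\end{abstract}

\tableofcontents

\section{Introduction}

The Potts model~\cite{Pot52} assigns one of $q$ colours to each vertex of a lattice and penalises neighbours that disagree, more heavily when the temperature $T$ is low. The case $q=2$ is the Ising model. The equilibrium states of the infinite system are its \emph{Gibbs measures}, and a basic problem is to list them.

On the square lattice the list is known. The transition takes place at $T_c=1/\log(1+\sqrt q)$~\cite{BefDum12}. There is one Gibbs measure when $T>T_c$, and also when $T=T_c$ and $q\le4$~\cite{DumSidTas17}. When $T<T_c$ there is one extremal measure for each colour, and no other. This is the theorem of Aizenman~\cite{Aiz80} and Higuchi~\cite{Hig81} for $q=2$ (see also Georgii--Higuchi~\cite{GeoHig00}), and of Coquille, Duminil-Copin, Ioffe and Velenik~\cite{CoqDumIofVel14} for general $q$. When $T=T_c$ and $q>4$, a disordered state coexists with the $q$ ordered ones~\cite{DumGagHar21,RaySpi20}. Glazman and Manolescu~\cite{GlaMan23} completed the picture by showing that these $q+1$ states are the only extremal ones.

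What has to be excluded is a state in which an interface between two phases stays near the origin. The fluctuations of such interfaces at $T_c$ have since been described under Dobrushin boundary conditions~\cite{DobGlaOtt25,DobGlaOtt26}. For general Gibbs measures we know of no argument other than that of~\cite{GlaMan23}. The purpose of this paper is to give a simpler one.

\subsection{Results for the Potts model}

A \emph{domain} is a finite subgraph $D$ of the square lattice, and $\partial D$ is the set of its vertices of degree less than $4$. Fix an integer $q\ge2$ and $T>0$. Given $\tau\in\{0,1,\dots,q\}^{\partial D}$, the Potts measure $\mu_D^\tau$ lives on the colourings $\sigma$ of the vertices of $D$ by $\{1,\dots,q\}$ that agree with $\tau$ wherever $\tau\neq0$, and
\[
\mu_D^\tau[\sigma]\ \propto\ \exp\big(-\tfrac1T\,\#\{\text{edges $uv$ of $D$}:\sigma_u\ne\sigma_v\}\big).
\]
We write $\mu_D^\free$ when $\tau\equiv0$ and $\mu_D^i$ when $\tau\equiv i\geq1$. As $D$ exhausts the lattice, in any way, these converge to measures $\mu^\free$ and $\mu^i$; see~\cite{GeoHagMae01}.

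\begin{definition}
A law $\mu$ on colourings of the lattice is \emph{Gibbs} if, for every domain $D$, given the spins on $\partial D$ and outside $D$, the spins in $D$ have law $\mu_D^\tau$ with $\tau=\sigma_{|\partial D}$.
\end{definition}

\begin{thm}[\cite{GlaMan23}]\label{thm:Potts}
For all $q\ge2$ and $T>0$, every Gibbs measure of the Potts model on $\bbZ^2$ is a convex combination of $\mu^\free,\mu^1,\dots,\mu^q$.
\end{thm}

\begin{rem}\label{rem:low}
For $T<T_c$, it was proved earlier in~\cite{CoqDumIofVel14} that every Gibbs measure is a convex combination of $\mu^1,\dots,\mu^q$. We quote this result, exactly as~\cite{GlaMan23} does, and prove the theorem for all $T\ge T_c$. No statement of~\cite{GlaMan23} is assumed.
\end{rem}

\subsection{Results for FK-percolation}

Fix $p\in(0,1)$ and a real $q\ge1$. A configuration $\omega$ declares each edge open or closed, and the components of the open subgraph are its \emph{clusters}. A boundary condition on a domain $D$ is a partition $\xi$ of $\partial D$; vertices in one class are \emph{wired}. The FK measure on $D$ is
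\[
\phi_D^\xi[\omega]\ \propto\ \big(\tfrac p{1-p}\big)^{|\omega|}q^{k(\omega^\xi)},
\]
where $|\omega|$ counts open edges and $k(\omega^\xi)$ counts clusters after wired vertices are identified. For a set $X$, we write $\phi_D^X$ when the vertices of $\partial D$ in $X$ are wired together and no others are. The measures $\phi_D^0:=\phi_D^\emptyset$ and $\phi_D^1:=\phi_D^{\partial D}$ converge, as $D$ exhausts the lattice, to the free and wired measures $\phi^0$ and $\phi^1$.

A configuration on the whole lattice \emph{induces} a boundary condition on $D$. It wires two vertices if, once the edges of $D$ are removed, they lie in the same cluster or both lie in infinite clusters.

\begin{definition}
A law $\phi$ on configurations is \emph{Gibbs} if, for every domain $D$, given the edges outside $D$, the edges of $D$ have law $\phi_D^\xi$ with $\xi$ the induced boundary condition.
\end{definition}

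\begin{thm}[\cite{GlaMan23}]\label{thm:FK}
For all $p\in(0,1)$ and $q\ge1$, every Gibbs measure of FK-percolation on $\bbZ^2$ is a convex combination of $\phi^0$ and $\phi^1$.
\end{thm}

\begin{cor}[\cite{GlaMan23}]\label{cor:limits}
The same holds for every weak limit of measures $\phi_{D_n}^{\xi_n}$, where the domains $D_n$ exhaust the lattice and the $\xi_n$ are arbitrary.
\end{cor}

As in~\cite{Aiz80,GeoHig00,GlaMan23}, the main task is to show that an extremal Gibbs measure $\phi$ is dominated by its translates. In~\cite{GlaMan23}, independent samples of $\phi$ and of a translate are explored together until a circuit is found on which their boundary conditions are ordered. This requires a description of the infinite clusters in half-planes, a uniform connection estimate in slit planes, and a construction of shielding arcs in several cases.

We compare both measures with one deterministic measure instead. Take a box $\La$ inside a long rectangle $R$, and a union $W$ of arcs of $\partial R$. There are three observations.
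\begin{enumerate}
\item If no open path joins $\La$ to $\partial R\setminus W$, then $\phi$ lies below $\phi_R^W$ in $\La$. If no dual path joins $\La$ to $W$, then $\phi$ lies above $\phi_R^W$, up to a factor $q$ per arc.
\item One can choose $W$, with boundedly many arcs, so that both events have probability bounded below. Otherwise many interfaces would cross an annulus. Since $\phi$ is tail trivial, conditioning on these events is then harmless.
\item Sliding $W$ along the long sides of $R$ changes boundedly many points, so the translate of $\phi$ is compared with the same measure.
\end{enumerate}

Several ideas are borrowed. Cutting a boundary into arcs according to connection probabilities, and then counting alternating arms, is the method of Glazman, Harel and Zelesko~\cite{GlaHarZel25}; we use it in contrapositive form. The third observation is in the spirit of Bricmont, Lebowitz and Pfister~\cite{BriLebPfi79}. Lemmas~\ref{lem:cross} and~\ref{lem:limit}, and the reduction in the proof of Proposition~\ref{prop:finite}, are versions of arguments in~\cite{GlaMan23}. The use of self-duality to show that two colours cannot both percolate also comes from there, although our version is shorter. We do not treat the other lattices or the loop $O(n)$ model considered in that paper.

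\paragraph{Organisation of the paper.}
Section~\ref{sec:background} lists the results we quote and bounds the number of crossings of an annulus. Section~\ref{sec:prep} contains the first two observations, and Section~\ref{sec:translate} proves Theorem~\ref{thm:FK}. Section~\ref{sec:limits} gives a finite-volume version of it, from which Theorem~\ref{thm:Potts} is derived in Section~\ref{sec:Potts}.

\section{Background}\label{sec:background}

We draw the square lattice diagonally, as in~\cite{GlaMan23}. A point of $\bbZ^2$ is \emph{primal} if its coordinates have even sum and \emph{dual} otherwise. Each unit square has a primal diagonal and a dual one. These form the lattice $\bbL$ and its dual $\bbL^*=\bbL+(1,0)$, and we identify edges with unit squares. A union of unit squares, such as $\La_n=[-n,n]^2$, is viewed as a graph. For a rectangle $R$, we let $\partial R$ include all the integer points of its boundary; they are alternately primal and dual.

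A dual edge is open in $\omega^*$ when the primal edge of the same square is closed in $\omega$. We write $X\lra Y$ if an open path joins primal points of $X$ and $Y$, and $X\dlra Y$ if an open path of $\omega^*$ joins dual points of $X$ and $Y$. An event is \emph{local} if it depends on finitely many edges.

\subsection{FK-percolation}

Unless another source is given, the following facts are in~\cite[Chapters 3, 4 and 6]{Gri06}.

\paragraph{Markov property and monotonicity.}
Under $\phi_D^\xi$, given the edges outside a subgraph, the edges of the subgraph follow the FK measure with the wiring produced by $\xi$ and those edges. The measure $\phi_D^\xi$ is positively associated (FKG), and it increases stochastically when more vertices are wired. Hence conditioning more edges to be open, or fewer to be closed, increases it. Also $\phi_D^0\le_{\rm st}\phi^0$ on $D$. The measures $\phi^0$ and $\phi^1$ are Gibbs and translation invariant, and every Gibbs measure $\phi$ satisfies
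\begin{equation}\label{eq:sandwich}
\phi^0\le_{\rm st}\phi\le_{\rm st}\phi^1 .
\end{equation}

\paragraph{Finite energy.}
There is $\eps=\eps(p,q)\in(0,\frac12]$ such that, given all other edges, an edge takes either state with probability at least $\eps$. If $\xi'$ is obtained from $\xi$ by at most $j$ mergers of two classes, then $0\le k(\omega^\xi)-k(\omega^{\xi'})\le j$, so that
\begin{equation}\label{eq:merge}
q^{-j}\,\phi_D^\xi[\omega]\le\phi_D^{\xi'}[\omega]\le q^{j}\,\phi_D^\xi[\omega].
\end{equation}

\paragraph{The self-dual point.}
Let $p_\sd=\sqrt q/(1+\sqrt q)$. By~\cite[Theorem 6.17]{Gri06}, $\phi^0=\phi^1$ when $p\ne p_\sd$, and $\phi^0$ has no infinite cluster when $p\le p_\sd$. By~\cite{DumSidTas17}, if $\phi^0\ne\phi^1$ then there is $c>0$ such that
\begin{equation}\label{eq:exp}
\phi^0[0\lra\partial\La_n]\le e^{-cn}\qquad\text{for all }n\ge1.
\end{equation}

Suppose $p=p_\sd$. The map $\omega\mapsto\omega^*+(1,0)$ sends $\phi^0$ to $\phi^1$. If $R$ is a rectangle and $\xi$ is a non-crossing partition, as every induced boundary condition is, then under $\phi_R^\xi$ the configuration $\omega^*$ follows the FK measure on the dual edges of $R$. Its boundary condition wires two dual points exactly when no two $\xi$-wired points separate them along $\partial R$.

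\paragraph{Extremal measures.}
For both models, every Gibbs measure is a mixture of tail trivial ones~\cite[Theorems 7.7 and 7.26]{Geo11}. Let $\calF_n$ be generated by the edges outside $\La_n$, and let $\phi$ be a tail trivial Gibbs measure. For every event $A$, backward martingale convergence gives
\begin{equation}\label{eq:mart}
\phi[A\mid\calF_n]\longrightarrow\phi[A]\qquad\text{a.s.\ and in }L^1 .
\end{equation}
Since $\phi[\,\cdot\mid\calF_n]$ is positively associated, so is $\phi$. It also follows that
\begin{equation}\label{eq:mix}
\phi[A\mid F_n]\longrightarrow\phi[A]\qquad\text{whenever }F_n\in\calF_n\text{ and }\liminf_n\phi[F_n]>0 .
\end{equation}

\paragraph{Periodic measures.}
A periodic measure with finite energy has at most one infinite primal cluster and at most one infinite dual cluster~\cite{BurKea89}. A positively associated periodic measure cannot a.s.\ have exactly one of each; see~\cite{She05} or~\cite[Theorem 1.5]{DumRaoTas19}. We use these two results in the following form.

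\begin{thm}\label{thm:periodic}
Let $\phi$ be positively associated, of finite energy and invariant under $(2\bbZ)^2$. Then $\phi[\omega\text{ and }\omega^*\text{ both have an infinite cluster}]<1$.
\end{thm}

\paragraph{Crossings of an annulus.}
Let $\Ann_m$ consist of the edges of $\La_{2m}$ that are not in $\La_m$. A \emph{crossing cluster} is a cluster of the restriction of $\omega$ to $\Ann_m$ that meets both $\partial\La_m$ and $\partial\La_{2m}$. Let $N_m$ be their number.

\begin{lem}\label{lem:cross}
Assume $\phi^0\ne\phi^1$. For every $\eta>0$ there is $K\geq 1$ such that $\phi_{\Ann_m}^\xi[N_m\ge K]\le\eta^m$ for all large $m$ and all $\xi$.
\end{lem}

\begin{proof}
Under $\phi_{\Ann_m}^0$, reveal the clusters of the $4m$ vertices of $\partial\La_m$ one at a time. At every stage the unrevealed edges follow a free measure, which is dominated by $\phi^0$. By~\eqref{eq:exp}, the conditional probability of finding one more crossing cluster is at most $4me^{-cm}$. The annulus has $12m$ boundary vertices, so~\eqref{eq:merge} gives
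\[
\phi_{\Ann_m}^\xi[N_m\ge K]\le q^{12m}(4me^{-cm})^K .
\]
Take $K$ with $cK>12\log q+\log(1/\eta)$.
\end{proof}

From now on $K$ is the constant obtained for $\eta=\eps^{37}$. This value is chosen for~\eqref{eq:crossPotts} below.

\subsection{Potts model: the Edwards--Sokal coupling}\label{sec:ES}

Let $q\ge2$ be an integer and $p=1-e^{-1/T}$, so that $T_c$ corresponds to $p_\sd$. Sample $\sigma$ from a Potts measure. Close each edge whose endpoints have different colours, and open each other edge independently with probability $p$. Every cluster of the resulting $\omega$ has a single colour. The law of $(\omega,\sigma)$ is denoted by $\Phi_D^\tau$ if $\sigma\sim\mu_D^\tau$, and by $\Phi$ if $\sigma$ follows a Gibbs measure $\mu$.

The joint weight of $(\omega,\sigma)$ is a product over edges. A closed edge contributes $1-p$, and an open edge $uv$ contributes $p\mathbf 1_{\{\sigma_u=\sigma_v\}}$. The following standard properties are read off from this; see~\cite{EdwSok88,Gri06}.
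\begin{itemize}
\item[(E1)] Let $X\subset\partial D$. Condition $\Phi$ on the edges and spins outside $D$ and on the spins of $X$. If all edges outside $D$ that touch $\partial D\setminus X$ are closed, the law in $D$ is $\Phi_D^\tau$, with $\tau=\sigma$ on $X$ and $\tau=0$ elsewhere.
\item[(E2)] Under $\Phi_D^\tau$, the law of $\omega$ is $\phi_D^{\{\tau\ne0\}}$ conditioned on the decreasing event that no open path joins two vertices with different non-zero values of $\tau$.
\item[(E3)] Under $\Phi_D^\tau$, reveal the clusters of the vertices with $\tau\notin\{0,i\}$. The edges that do not touch these clusters form a graph $D'$, and their conditional law is $\phi_{D'}^{\{\tau=i\}}$.
\end{itemize}
Apply (E1) and (E2) with $D=\Ann_m$ and $X=\partial D$. The event in (E2) holds when the at most $36m$ edges of $D$ touching $\partial D$ are closed, so it has probability at least $\eps^{36m}$. Thus, if $\phi^0\ne\phi^1$,
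\begin{equation}\label{eq:crossPotts}
\Phi[N_m\ge K]\le\eps^{m}\qquad\text{for all large }m.
\end{equation}

\section{FK-percolation: preparation}\label{sec:prep}

In this section $\phi^0\ne\phi^1$, so $p=p_\sd$, and $\phi$ is any Gibbs measure.

\subsection{Comparison with Dobrushin boundary conditions}

An \emph{arc} is a set of consecutive points of $\partial R$.

\begin{lem}\label{lem:compare}
Let $R$ be a rectangle containing $\La_m$ in its interior, and let $W\subset\partial R$ be a union of at most $k$ arcs, where $k\ge1$. For every increasing event $A$ depending only on the edges of $\La_m$,
\[
\phi\big[A\bigm|\partial R\setminus W\nlra\La_m\text{ in }R\big]
\ \le\ \phi_R^W[A]\ \le\
q^{k-1}\,\phi\big[A\bigm|W\ndlra\La_m\text{ in }R\big].
\]
\end{lem}

\begin{proof}
All these events depend only on the edges of $R$. By averaging, we may therefore replace $\phi$ by $\phi_R^\xi$ with $\xi$ non-crossing.

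Reveal the union $\calC$ of the clusters in $R$ of the primal points of $\partial R\setminus W$. The first conditioning event says that $\calC$ avoids $\La_m$. Fix such a value $C$ of $\calC$. The edges not touching $C$ include those of $\La_m$, and they follow an FK measure in which only points of $W\setminus C$ can be wired. Wiring all these points together increases the measure, so
\[
\phi_R^\xi[A\mid\calC=C]\le\phi_R^W[A\mid\text{all edges touching $C$ are closed}]\le\phi_R^W[A].
\]
This proves the first inequality.

Now apply the first inequality to $\omega^*$ and $A^c$, with $\partial R\setminus W$ in the role of $W$. Taking complements,
\[
\phi_R^\xi\big[A\bigm|W\ndlra\La_m\text{ in }R\big]\ge\phi_R^\chi[A],
\]
where $\chi$ is dual to the boundary condition that wires together the dual points of $\partial R\setminus W$ and no others. Two primal points in the same arc of $W$ are not separated by those dual points, so $\chi$ wires them. Thus $\chi$ dominates the boundary condition in which each arc of $W$ is wired separately. By~\eqref{eq:merge}, $\phi_R^\chi[A]\ge q^{-(k-1)}\phi_R^W[A]$.
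\end{proof}

\subsection{Cutting the boundary of a strip}

Let $S_m=\bbR\times[-2m,2m]$ and $\delta=1/(4K)$. An \emph{interval} is a finite set of consecutive integer points on one of the two boundary lines of $S_m$. Call an interval $I$ \emph{pure} if
\[
\phi\big[I\nlra\La_m\text{ in }S_m\big]\ge\delta
\qquad\text{or}\qquad
\phi\big[I\ndlra\La_m\text{ in }S_m\big]\ge\delta .
\]

\begin{lem}\label{lem:cut}
For all large $m$, every interval can be partitioned into fewer than $4K$ pure intervals.
\end{lem}

\begin{proof}
Take $m$ large enough that $\phi[N_m\ge K]<1/2$. A single point is pure: if it is primal it has no dual connections, and conversely. So a partition into pure intervals exists, and we take one with the fewest parts. The union of two consecutive parts is then not pure.

Suppose there are at least $4K$ parts. Pairing them up gives disjoint intervals $J_1,\dots,J_{2K}$, listed from left to right, none of which is pure. With probability at least $1-2K\delta=1/2$, there are points $x_j\in J_j$ such that, in $S_m$,
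\[
x_j\dlra\La_m\ \text{ for all odd }j,\qquad x_j\lra\La_m\ \text{ for all even }j.
\]
Each of the $K$ primal paths, stopped when it reaches $\La_m$, contains a crossing of $\Ann_m$. We claim that these crossings lie in distinct crossing clusters. If not, there are even $i<j$ and an open path from $x_i$ to $x_j$ in $S_m$ that uses no edge of $\La_m$. But $x_1$ and $x_{i+1}$ are joined in $S_m$ by a path made of open dual edges and of dual edges of $\La_m$. The two paths cannot cross, although their endpoints alternate along the boundary line. This is impossible.

Hence $\phi[N_m\ge K]\ge1/2$, contrary to the choice of $m$.
\end{proof}

\section{FK-percolation: comparison with a translate}\label{sec:translate}

\begin{prop}\label{prop:inv}
If $\phi^0\ne\phi^1$, every tail trivial Gibbs measure is invariant under $(2\bbZ)^2$.
\end{prop}

Let us first see why this is enough.

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
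By~\eqref{eq:sandwich} we may assume $\phi^0\ne\phi^1$, and it suffices to consider a tail trivial Gibbs measure $\phi$. By Proposition~\ref{prop:inv}, Theorem~\ref{thm:periodic} and tail triviality, either $\omega$ a.s.\ has no infinite cluster, or $\omega^*$ a.s.\ has none. Apply Lemma~\ref{lem:compare} with $R=\La_n$ and $k=1$, and let $n\to\infty$. In the first case, $W=\emptyset$ gives $\phi\le_{\rm st}\phi^0$. In the second, $W=\partial\La_n$ gives $\phi^1\le_{\rm st}\phi$. By~\eqref{eq:sandwich}, $\phi$ is $\phi^0$ or $\phi^1$.
\end{proof}

One more piece of notation is needed. Write $\xi_n(\omega)$ for the boundary condition that $\omega$ induces on $\La_n$. For $k>n$, write $\xi_{n,k}(\omega)$ for the one induced after all edges outside $\La_k$ are opened. Then $\xi_{n,k}$ is a local increasing function of $\omega$. For fixed $\omega$, it decreases with $k$ and equals $\xi_n(\omega)$ for all large $k$.

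\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $\phi$ be a tail trivial Gibbs measure and $u=(\pm2,0)$. For an event $A$, write $A+u$ for its translate by $u$.

\medskip\noindent\textbf{Step 1.} \emph{For every increasing local event $A$,}
\begin{equation}\label{eq:harnack}
\phi[A]\le q^{8K}\phi[A+u].
\end{equation}

Take $m\geq2$ large enough that Lemma~\ref{lem:cut} applies and that $A$ and $A+u$ depend only on the edges of $\La_m$. By finite energy, $S_m$ a.s.\ contains a column of closed edges on each side of $\La_m$. So we can choose $L>2m$ with
\[
\phi\big[\{-L,L\}\times\bbR\nlra\La_m\text{ in }S_m\big]\ge\tfrac12 .
\]
Let $R=[-L,L]\times[-2m,2m]$, and partition its top and bottom sides into at most $8K$ pure intervals in total. Let $W$ be the union of those intervals $I$ for which $\phi[I\ndlra\La_m\text{ in }S_m]\ge\delta$. Set
\[
F_m=\{\partial R\setminus W\nlra\La_m\text{ in }R\},\qquad
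F_m'=\{W+u\ndlra\La_m\text{ in }R+u\}.
\]
Both events belong to $\calF_m$, since a path can be stopped when it reaches $\La_m$.

The set $\partial R\setminus W$ is covered by the two vertical sides and by intervals $I$ with $\phi[I\nlra\La_m\text{ in }S_m]\ge\delta$. By FKG,
\[
\phi[F_m]\ge\tfrac12\delta^{8K}.
\]
The set $(W+u)\setminus W$ contains at most $8K$ dual points, all on the boundary of $S_m$. Such a point has no dual connection in $S_m$ if the primal edges of the two squares of $S_m$ at that point are open. By FKG and finite energy,
\[
\phi[F_m']\ge(\delta\eps^2)^{8K}.
\]

Lemma~\ref{lem:compare}, used once in $R$ and once in $R+u$, gives
\[
\phi[A\mid F_m]\le\phi_R^W[A]=\phi_{R+u}^{W+u}[A+u]\le q^{8K}\phi[A+u\mid F_m'].
\]
The lower bounds on $\phi[F_m]$ and $\phi[F_m']$ do not depend on $m$. Letting $m\to\infty$ and using~\eqref{eq:mix}, we obtain~\eqref{eq:harnack}.

\medskip\noindent\textbf{Step 2.} \emph{The factor $q^{8K}$ can be removed.}

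Define $\phi'[B]=\phi[B+u]$; this is again a tail trivial Gibbs measure. Fix an increasing local event $A$ and $\eta>0$. For large $n$, let
\[
H_n=\big\{\omega:\ \phi_{\La_n}^{\xi_n(\omega)}[A]\ge\phi[A]-\eta\big\}.
\]
Replacing $\xi_n$ by $\xi_{n,k}$ shows that $H_n$ is a decreasing limit of increasing local events. So~\eqref{eq:harnack} yields $\phi'[H_n]\ge q^{-8K}\phi[H_n]$. By~\eqref{eq:mart}, $\phi[H_n]\to1$, and therefore $\phi'[H_n]$ stays bounded away from $0$. But under $\phi'$, the variable $\phi_{\La_n}^{\xi_n(\omega)}[A]$ converges a.s.\ to $\phi'[A]$, again by~\eqref{eq:mart}. Hence $\phi'[A]\ge\phi[A]-\eta$.

As $\eta$ is arbitrary, $\phi[A]\le\phi[A+u]$. This holds for both signs of $u$ and all increasing local events, which determine the measure. So $\phi$ is invariant under $(2,0)$. Exchanging the two coordinates gives invariance under $(0,2)$.
\end{proof}

\section{Thermodynamic limits for FK-percolation}\label{sec:limits}

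For the Potts model we need Theorem~\ref{thm:FK} in finite volume. For $r<n$, let
\[
\Coex_{r,n}=\{\La_r\lra\partial\La_n\}\cap\{\La_r\dlra\partial\La_n\}.
\]
These events decrease with $n$.

\begin{prop}\label{prop:finite}
Assume $\phi^0\ne\phi^1$. For every $r\geq1$, $\ \sup_\xi\phi_{\La_n}^\xi[\Coex_{r,n}]\to0$ as $n\to\infty$.
\end{prop}

We begin with boundary conditions that wire a single set.

\begin{lem}\label{lem:limit}
Assume $\phi^0\ne\phi^1$. Let $D_m\supset\La_m$ be domains and $X_m\subset\partial D_m$. Every subsequential weak limit of $\psi_m=\phi_{D_m}^{X_m}$ is a Gibbs measure.
\end{lem}

\begin{proof}
Fix $n<k<m$. Let $B$ be the event that, using only edges outside $\La_n$, some vertex of $\La_n$ is connected to $\partial\La_k$ but not to $X_m$. Off $B$, the wiring of $\partial\La_n$ produced by $X_m$ and the edges of $D_m\setminus\La_n$ is exactly $\xi_{n,k}$.

The event $B$ does not depend on the $4n^2$ edges of $\La_n$. If $B$ occurs and these edges are closed, then a cluster disjoint from $X_m$ joins $\La_n$ to $\partial\La_k$. Given the clusters of $X_m$, the remaining edges follow a free measure. Therefore
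\[
\psi_m[B]\le\beta_k:=\eps^{-4n^2}\phi^0[\La_n\lra\partial\La_k],
\]
and $\beta_k\to0$ as $k\to\infty$. For an event $A$ depending on $\La_n$, a local event $F\in\calF_n$ and $m$ large, the Markov property now gives
\[
\Big|\psi_m[A\cap F]-\psi_m\big[\mathbf 1_F\,\phi_{\La_n}^{\xi_{n,k}}[A]\big]\Big|\le\beta_k .
\]
Both integrands are local. Letting $m\to\infty$ along the subsequence, and then $k\to\infty$, we get the Gibbs property in $\La_n$. By the Markov property it holds in every domain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $s_m$ be the supremum of $\phi_D^X[\Coex_{r,m}]$ over domains $D\supset\La_m$ and sets $X\subset\partial D$. Then $s_m\to0$. Otherwise, compactness and Lemma~\ref{lem:limit} would produce a Gibbs measure charging $\bigcap_m\Coex_{r,m}$. This would contradict Theorem~\ref{thm:FK}, since $\phi^0$ has no infinite cluster and $\phi^1$ has no infinite dual cluster.

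Now let $\xi$ be arbitrary and $n\ge2m$. Reveal the edges outside $\La_{2m}$. Then reveal the clusters of $\partial\La_{2m}$ in $\Ann_m$, that is, all edges of $\Ann_m$ that touch them. We call this the \emph{exploration at scale $m$}. The unrevealed edges form a domain $D\supset\La_m$. Let $X$ be the set of vertices of $\partial\La_m$ that belong to crossing clusters. The boundary condition left on $D$ wires only vertices of $X$, and divides $X$ into at most $N_m$ classes. By~\eqref{eq:merge},
\[
\phi_{\La_n}^\xi[\Coex_{r,n}]\le\phi_{\La_n}^\xi[\Coex_{r,m}]\le\phi_{\La_n}^\xi[N_m\ge K]+q^Ks_m .
\]
By Lemma~\ref{lem:cross}, the right-hand side tends to $0$ as $m\to\infty$, uniformly in $n$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
If $\phi^0=\phi^1$, this follows from monotonicity. Otherwise, fix $r$. By Proposition~\ref{prop:finite}, with probability tending to $1$ as $n\to\infty$, an open primal or dual circuit in $D_n$ surrounds $\La_r$. Given the outermost such circuit, the law inside it is wired or free. As $r\to\infty$, these laws converge to $\phi^1$ and $\phi^0$, uniformly in the circuit.
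\end{proof}

\section{The Potts model}\label{sec:Potts}

Let $\mu$ be a tail trivial Gibbs measure and $\Phi$ its Edwards--Sokal coupling. Say that colour $i$ \emph{percolates} if $\omega$ has an infinite cluster of colour $i$. This event has probability $0$ or $1$. Indeed, its conditional probability given $\sigma$ is $0$ or $1$ by Kolmogorov's law, and is a tail function of $\sigma$. The same applies to the existence of an infinite dual cluster.

\subsection{At most one colour percolates}

\begin{lem}\label{lem:two}
If $\phi^0\ne\phi^1$, then $\Phi$-a.s.\ at most one colour percolates.
\end{lem}

\begin{proof}
Suppose that two colours, say $1$ and $2$, percolate a.s. Fix $r$, and let $B_i$ be the event that $\La_r$ meets no infinite cluster of colour $i$. For $m>r+2$, run the exploration at scale $m$ and reveal also the colours of the explored clusters. Let $\calG$ be the resulting $\sigma$-algebra, and let $D$ and $X$ be as in the proof of Proposition~\ref{prop:finite}.

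Let $O_i$ be the set of open edges of the crossing clusters of colour $i$. Let $C_i$ be the set of all edges of $\bbL$ that touch these clusters. Define two $\calG$-measurable laws,
\[
\psi_1=\phi^0[\,\cdot\mid O_1\text{ open},\ C_2\text{ closed}],\qquad
\psi_2=\phi^0[\,\cdot\mid O_2\text{ open},\ C_1\text{ closed}].
\]
We will see that $\psi_1$ has a long primal path because colour $1$ percolates, and a long dual path because colour $2$ does.

\medskip\noindent\textbf{Primal paths.} We claim that, on $\{N_m\le K\}$,
\begin{equation}\label{eq:primal}
\psi_i[\La_r\nlra\partial\La_m]\le q^K\,\Phi[B_i\mid\calG],\qquad i=1,2.
\end{equation}
Take $i=1$, and let $X_1$ be the set of vertices of $X$ of colour $1$. Reveal in addition the clusters in $D$ of the vertices of $X\setminus X_1$. By (E1) and (E3), the remaining edges form a graph $D'$ with conditional law $\phi_{D'}^{X_1}$. Let $G=\{\La_r\lra X_1\text{ in }D'\}$. Then $B_1^c\subset G$: follow an infinite path of colour $1$ from $\La_r$ until it first meets a cluster of the exploration at scale $m$.

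Let $\chi$ be the boundary condition on $D'$ that wires two vertices of $X_1$ when they are in the same crossing cluster. The graph $D'$ has no edge in $O_1\cup C_2$, and the edges of $O_1$ realise the wiring $\chi$. So $\psi_1$ dominates $\phi_{D'}^\chi$ on $D'$. Together with~\eqref{eq:merge}, this gives
\[
\psi_1[\La_r\nlra\partial\La_m]\le\phi_{D'}^\chi[G^c]\le q^K\phi_{D'}^{X_1}[G^c]\le q^K\,\Phi[B_1\mid\calG,D'].
\]
Averaging over $D'$ proves~\eqref{eq:primal}.

\medskip\noindent\textbf{Dual paths.} Let $v=(1,0)$. For an edge $e$, write $e+v$ for the primal edge of the unit square to its right. The map $\omega\mapsto\omega^*+v$ sends $\psi_1$ to
\[
\phi^1[\,\cdot\mid C_2+v\text{ open},\ O_1+v\text{ closed}].
\]
The edges $e$ and $e+v$ always share an endpoint. Hence $O_2\subset C_2+v$ and $O_1+v\subset C_1$. By monotonicity, the measure displayed above dominates $\psi_2$. Consequently,
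\begin{equation}\label{eq:dual}
\psi_1[\La_{r+1}\ndlra\partial\La_{m-1}]\le\psi_2[\La_r\nlra\partial\La_m].
\end{equation}

\medskip\noindent\textbf{Conclusion.} By~\eqref{eq:primal} and~\eqref{eq:dual}, on $\{N_m\le K\}$,
\[
1\le\psi_1[\Coex_{r+1,m-1}]+q^K\big(\Phi[B_1\mid\calG]+\Phi[B_2\mid\calG]\big).
\]
The conditioning in $\psi_1$ involves no edge of $\La_{m-1}$, so in this box $\psi_1$ is a mixture of FK measures. By Proposition~\ref{prop:finite}, the first term on the right tends to $0$ uniformly as $m\to\infty$. Taking expectations and using~\eqref{eq:crossPotts}, we find
\[
\Phi[B_1]+\Phi[B_2]\ge q^{-K}.
\]
This is false for large $r$, since both colours percolate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Potts}}

By Remark~\ref{rem:low} we may assume $T\ge T_c$, that is, $p\le p_\sd$. It suffices to treat a tail trivial $\mu$. We first show that
\begin{equation}\label{eq:nocoex}
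\Phi[\omega\text{ and }\omega^*\text{ both have an infinite cluster}]=0 .
\end{equation}

If $\phi^0=\phi^1$, then $\phi^1$ has no infinite cluster. By (E1) and (E2), the law of $\omega$ is dominated by $\phi^1$, and~\eqref{eq:nocoex} follows.

If $\phi^0\ne\phi^1$, Lemma~\ref{lem:two} lets us assume that no colour other than $1$ percolates. Fix $r<k<n$. Reveal the spins of $\partial\La_n$, and the clusters in $\La_n$ of those boundary vertices whose colour is not $1$. With probability tending to $1$ as $n\to\infty$, these clusters avoid $\La_k$. When they do, (E3) shows that the conditional law of $\omega$ in $\La_k$ is a mixture of FK measures. Hence
\[
\Phi[\Coex_{r,k}]\le\sup_\xi\phi_{\La_k}^\xi[\Coex_{r,k}].
\]
Letting $k\to\infty$ and applying Proposition~\ref{prop:finite} gives~\eqref{eq:nocoex}, as $r$ is arbitrary.

By~\eqref{eq:nocoex} and the zero--one law, one of the following two cases holds.

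\medskip\noindent\emph{Almost surely $\omega$ has no infinite cluster.} Reveal the clusters of $\partial\La_n$ in $\La_n$, and let $D$ consist of the edges of $\La_n$ not touching them. By (E1), the spins in $D$ have conditional law $\mu_D^\free$. Any fixed box lies in $D$ with probability tending to $1$ as $n\to\infty$. So $\mu=\mu^\free$.

\medskip\noindent\emph{Almost surely $\omega^*$ has no infinite cluster.} For each $k$, with probability tending to $1$ as $n\to\infty$, an open circuit in $\La_n$ surrounds $\La_k$. Condition on the outermost one and on its colour $i$. By (E1), the spins in the enclosed domain $D\supset\La_k$ have law $\mu_D^i$. Letting $n\to\infty$ and then $k\to\infty$, we conclude that $\mu$ is a convex combination of $\mu^1,\dots,\mu^q$.
\qed

\end{document}
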